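\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\BV}{\mathfrak{BV}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Ci}{\mathcal{C}^\infty}
\newcommand{\ph}{\varphi}
\newcommand{\af}{\varphi^{\ddagger}}
\newcommand{\Lap}{\triangle}
\newcommand{\ih}{\tfrac{i}{\hbar}}
\newcommand{\hs}{\hat{s}}
\newcommand{\qme}{\textsc{qme}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
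\newtheorem{exa}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}

\title{The quantum master equation and the BRST charge in\\ perturbative algebraic quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the quantum Batalin-Vilkovisky (BV) operator of perturbative algebraic quantum field theory is generated by a BRST charge. For a theory with ghosts on an arbitrary globally hyperbolic spacetime, we prove that the renormalized quantum master equation holds in a causally convex region if and only if, on every compact part of that region, the quantum BV operator is on-shell the commutator with a nilpotent charge. We do not assume that the anomaly term vanishes or that the classical BRST current stays conserved, and we impose no cohomological condition. The charge is built from an explicit quantum current, whose conservation follows from the master equation. For theories that violate the master equation we compute the square of the charge to all orders: it is given by the first descendant of the anomaly and an explicit term quadratic in the anomaly.
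\end{abstract}

\tableofcontents

\section{Introduction}

Perturbative algebraic quantum field theory (pAQFT) offers two descriptions of the observables of a gauge theory. The first goes back to Kugo and Ojima \cite{KO} and was brought into causal perturbation theory in \cite{DF99,Boas}. There the observables form the cohomology of the commutator with a nilpotent BRST charge, and the same charge selects the physical states. The second is the Batalin-Vilkovisky (BV) formalism \cite{H,FR}. There the observables form the cohomology of the quantum BV operator $\hs=s-i\hbar\Lap_V$, and consistency is expressed by the renormalized quantum master equation (\qme)
\[
\{S_0,V\}+\tfrac12\{V,V\}-i\hbar\Lap(V)=0\,,
\]
where $S_0$ is the free action, $V$ the interaction and $\Lap(V)$ the anomaly term.

Extending the work of Hollands on Yang-Mills theory \cite{H}, Rejzner \cite{Rej} showed for general gauge theories that the commutator with the interacting BRST charge gives $\hs$ on local fields, on-shell. Her theorem assumes the \qme. It also assumes that $\Lap(V)$ has been removed, so that the classical BRST current remains conserved, and that the region of interest lies in a spacetime with a compact Cauchy surface. She asked what has to be changed when $\Lap(V)\neq0$.

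Several results have been obtained since. Taslimi Tehrani \cite{TT} treated time-ordered products of interacting fields and proved nilpotency of the charge, for compact Cauchy surfaces and under a cohomological condition which removes the anomaly. Fr\"ob \cite{Fro} derived off-shell Ward identities for anomaly-free theories with arbitrary gauge algebras. Recently Rejzner and Schiavina \cite{RS} replaced the \qme{} by a modified equation with a boundary current, constructed the corresponding boundary correction of the BV operator to all orders in $\hbar$, and recovered from it the relation between the BV operator and the BRST charge. These results go from a master equation to a charge.

Our main result, Theorem \ref{main}, is an equivalence. Let $\Ocal$ be an open causally convex region of any globally hyperbolic spacetime. The \qme{} holds on $\Ocal$ \emph{if and only if} for every compact $K\subset\Ocal$ there is an odd element $Q$ such that
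\begin{equation}\label{intro1}
\ih[Q,R_V(X)]_\star\approx R_V(\hs X)\,,\qquad Q\star Q\approx0\,,
\end{equation}
for all multilocal $X$ supported in $K$. Here $R_V(X)$ is the interacting field and $\approx$ is equality modulo the free equations of motion. The \qme{} alone yields a conserved local current $\Jcal$, which is the classical BRST current with a quantum correction. If $\Ocal$ contains a compact Cauchy surface, then $Q$ is the charge of $\Jcal$, and it is essentially unique. The correction cannot be omitted in general (Example \ref{example}). This answers the question of \cite{Rej}.

We also describe what happens when the \qme{} fails. Let $a$ be the density of its violation and let $a_1$ be the first descendant, $\hs a+da_1=0$. For the charge $Q_\eta=R_V(\int d\eta\wedge\Jcal)$ we prove the exact formula
\begin{equation}\label{intro2}
\ih\,Q_\eta\star Q_\eta\approx-R_V\Big(\int d\eta\wedge a_1\Big)+R_V^{(1)}\Big[\int\eta\, a\Big]\Big(\int(1-\eta)\,a\Big)\,,
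\end{equation}
where $R_V^{(1)}$ is the derivative of $R_V$ with respect to the interaction. A relation between Schwinger terms and descent equations was proposed by Faddeev \cite{Fad} and derived by Barnich \cite{Bar} from the quantum action principle in the Hamiltonian formalism. Formula \eqref{intro2} is a version of it for renormalized operators on curved spacetimes, valid to all orders.

To our knowledge, the following are new: the necessity of the \qme, formula \eqref{intro2}, and the existence of a conserved current and a nilpotent charge without any condition beyond the \qme. The mechanism behind the first relation in \eqref{intro1} is not new, and we explain its origin in subsection \ref{notions}. One limitation should be stated at once. Without a compact Cauchy surface, a truncated integral of $\Jcal$ still satisfies the first relation in \eqref{intro1}, but we obtain the second only after an algebraic correction. The corrected charge acts properly on the observables, but it cannot be used to select physical states.

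Section \ref{classical} fixes the classical setting. In section \ref{quant} we recall the facts on renormalization that we need and localize the anomalous Master Ward Identity. Section \ref{charges} constructs the current and the charge and ends with the main theorem.

\section{Classical field theory}\label{classical}

\subsection{Kinematical structure}

Let $M$ be a connected, oriented and time-oriented globally hyperbolic spacetime of dimension $n\geq2$. We write $J^\pm(K)$ and $I^\pm(K)$ for the causal and chronological future and past of $K$, and $J(K)=J^+(K)\cup J^-(K)$. If $K$ and $K'$ are compact, then $J^\pm(K)$ are closed and $J^+(K)\cap J^-(K')$ is compact.

The fields $\ph^\alpha$, ghosts and auxiliary fields included, are sections of a vector bundle of finite rank, graded by parity and ghost number. The antifields $\af_\alpha$ are density-valued sections of the dual bundle. They have the opposite parity, and $\mathrm{gh}\,\af_\alpha=-1-\mathrm{gh}\,\ph^\alpha$.

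By a \emph{functional} we mean a formal power series in a coupling constant $\lambda$, whose coefficients are Laurent series in $\hbar$. The coefficients of the latter are polynomials in $\ph,\af$ with distributional kernels, all supported in powers of one compact set. Non-polynomial theories such as gravity are included through their expansion in $\lambda$. The support of a functional is the smallest closed set whose powers contain the supports of all its kernels of positive degree. Functionals with empty support are constant, so they vanish if their ghost number is not zero.

A \emph{local $p$-form} is, order by order, a polynomial in the jets of $\ph,\af$ with smooth $p$-forms as coefficients. A \emph{local functional} is the integral of a compactly supported local $n$-form. We denote by $\BV$ the graded symmetric algebra over the local functionals, and call its elements \emph{multilocal}. The subalgebra generated by local functionals supported in $K$ is $\BV(K)$.

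To keep track of signs we allow auxiliary Grassmann parameters. It is then enough to state a linear identity on $\BV$ for the generating series $e^{iF/\hbar}$, with $F$ even and local. Arguments of generating series are always assumed to vanish when the formal parameters are set to zero.

The following is the standard homotopy formula of the variational calculus, see for example \cite{BBH}.

\begin{lemma}\label{split}
Let $m$ be a compactly supported local $n$-form of non-zero ghost number. There are local forms $a$ and $j$ of the same ghost number such that
\[
m=a-dj\,,\qquad \supp a=\supp\int m\,,\qquad \supp j\subset\supp m\,.
\]
On any open set, $a$ and $j$ depend only on the restriction of $m$ to that set.
\end{lemma}

\begin{proof}
Put $\phi=(\ph,\af)$ and let $m_k$ be the part of $m$ of degree $k$ in $\phi$. We have $m_0=0$ because of the ghost number. Fix connections on all bundles. Euler's identity reads $k\,m_k=\sum_I(\nabla_I\phi)\,\partial^l m_k/\partial(\nabla_I\phi)$. Moving the derivatives off the first factor with the Leibniz rule gives
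\[
k\,m_k=\phi\cdot\frac{\delta^l}{\delta\phi}\int m_k-dj_k\,.
\]
Divide by $k$ and sum over $k$. The resulting form $a$ vanishes outside $\supp\int m$, since the functional derivatives do. The opposite inclusion follows from $\int a=\int m$.
\end{proof}

\subsection{Dynamics and symmetries}

As in \cite{FR,Rej}, the free action $S_0=\frac12\langle\ph,P\ph\rangle$ is gauge fixed, has ghost number zero and contains no antifields. The even differential operator $P$ is Green hyperbolic \cite{Baer}, with causal propagator $\Delta=\Delta^R-\Delta^A$. The antibracket is
\[
\{F,G\}=\int\Big(\frac{\delta^rF}{\delta\ph^\alpha}\frac{\delta^lG}{\delta\af_\alpha}-\frac{\delta^rF}{\delta\af_\alpha}\frac{\delta^lG}{\delta\ph^\alpha}\Big)\,,
\]
and $\delta=\{S_0,\cdot\}$ is the free Koszul operator. Our derivations act from the left, so some signs differ from those of \cite{Rej}. We write $\partial_\psi$ for the derivative in the direction of a field configuration $\psi$.

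For $\eta\in\Ci(M)$, let $N_\eta$ be the even derivation with $N_\eta\ph=0$ and $N_\eta\af=\eta\af$. The \emph{localized Koszul operator} is
\begin{equation}\label{deltaeta}
\delta_\eta=\delta N_\eta-N_\eta\delta\,,\qquad\text{that is,}\qquad \delta_\eta\ph=0\,,\quad\delta_\eta\af_\alpha=\eta\,\frac{\delta^rS_0}{\delta\ph^\alpha}\,.
\end{equation}
It is linear in $\eta$, and it satisfies $\delta_\eta^2=0$ and $\delta_1=\delta$.

The interaction $V$, with its cutoff, is an even local functional of ghost number zero and of order $\lambda$. It may depend on $\hbar$, and it contains all the terms with antifields. The term generating the free BRST transformation is made of order $\lambda$ by the rescaling $\af\mapsto\lambda\af$, which does not affect the master equation. We make no assumption on the gauge algebra, and we do not assume the classical master equation.

\section{Quantization}\label{quant}

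\subsection{Free theory}

Fix a bisolution $\omega$ of $P$ which satisfies the microlocal spectrum condition and whose graded antisymmetric part is $\frac i2\Delta$. It defines the star product on the space $\fA$ of microcausal functionals \cite{BDF,FR}. Antifields are not contracted. We write $[\cdot,\cdot]_\star$ for the graded commutator, and powers and inverses in $\fA$ refer to $\star$. We use the following standard facts.

Elements with spacelike separated supports graded commute, and elements which depend only on antifields are central. For a smeared field $\ph(h)$, the commutator $[A,\ph(h)]_\star$ equals $i\hbar\,\partial_{\Delta h}A$ up to a sign. Since $\omega$ is a bisolution, $P\ph$ is never contracted, so every $\delta_\eta$ is a $\star$-derivation.

We write $A\approx0$ if $A(\ph,\af)=0$ for all solutions of $P\ph=0$ and all $\af$. These elements form a two-sided ideal, and by \eqref{deltaeta} the ideal contains the image of every $\delta_\eta$.

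The next assumption says that the theory has ghosts. It is needed only for Proposition \ref{correction}.

\begin{ass}\label{ghosts}
There are odd fields $C$ and $\bar C$ of ghost numbers $1$ and $-1$ such that every non-empty open set supports test sections $h,h'$ with $[C(h),\bar C(h')]_\star\neq0$.
\end{ass}

This holds whenever the ghosts obey a normally hyperbolic equation, as they do in the theories considered in \cite{Rej}.

\subsection{Interacting theory}

We fix renormalized time-ordered products $\TT:\BV\to\fA$ which satisfy the standard axioms \cite{BF,HW,BDF,H}. For an even local $W$ put
\[
\TT_W(X)=\TT(e^{iW/\hbar}X)\,,\qquad\Scal(W)=\TT_W(1)\,.
\]
The axioms that we use explicitly are the following.
\begin{enumerate}[(T1)]
\item $\TT$ is linear and preserves parity and ghost number, and $\TT(1)=1$. On local functionals $\TT=\mathrm{id}+O(\hbar)$, and on linear ones $\TT=\mathrm{id}$.
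\item Antifields are parameters: $\TT$ commutes with evaluation at a fixed $\af$, and factors independent of $\ph$ can be pulled out of $\TT$. In particular $\TT$ commutes with $N_\eta$.
\item $\TT$ commutes with $\partial_\psi$, and $\supp\TT(X)\subset K$ for $X\in\BV(K)$.
\item If $\supp F\cap J^-(\supp G)=\varnothing$, then
\[
\Scal(F+W+G)=\Scal(F+W)\star\Scal(W)^{-1}\star\Scal(W+G)\,.
\]
\item For compactly supported $\psi$ we have $\TT_W(\partial_\psi(S_0+W))=\Scal(W)\cdot\partial_\psi S_0$.
\end{enumerate}
By (T1), $\TT_W$ is injective on local functionals. Our other input is the anomalous Master Ward Identity, see \cite[Theorem 7]{BD} and \cite{H,FR,Fro}.

\begin{thm}[Anomalous Master Ward Identity]\label{amwi}
There are odd, graded symmetric, $k$-linear maps $\ell_k$ from local functionals to local functionals, raising the ghost number by one, such that $\Theta(W)=\sum_{k\geq1}\frac1{k!}\ell_k(W,\dots,W)$ satisfies
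\begin{equation}\label{mwi}
\delta\,\Scal(W)=\ih\,\TT_W(\Theta(W))\,,\qquad\Theta(W)=\{S_0,W\}+\tfrac12\{W,W\}-i\hbar\Lap(W)\,,
\end{equation}
where $\Lap$ involves only non-negative powers of $\hbar$. The maps $\ell_k$ are local, in the following sense.
\begin{enumerate}[(a)]
\item $\ell_k(F_1,\dots,F_k)$ is supported in $\bigcap_i\supp F_i$, and it vanishes if this set is empty.
\item For a local $n$-form $b$, the map $\eta\mapsto\ell_k(\int\eta\,b,F_2,\dots,F_k)$ is a differential operator in $\eta$. After integration by parts it therefore has the form $\int\eta\,b'$ with a local $n$-form $b'$.
\end{enumerate}
\end{thm}

We say that \emph{the \qme{} holds on an open set $\Ocal$} if $\supp\Theta(V)\cap\Ocal=\varnothing$. If a Lagrangian satisfies the \qme{} in the algebraic adiabatic limit, as in \cite{FR,Rej}, then this is true on every open set where the cutoff function equals one.

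The interacting fields and the quantum BV operator are defined by
\begin{equation}\label{defs}
R_V(X)=\Scal(V)^{-1}\star\TT_V(X)\,,\qquad\hs\,e^{iF/\hbar}=\ih\,e^{iF/\hbar}\big(\Theta(V+F)-\Theta(V)\big)\,.
\end{equation}
The operator $\hs$ preserves each $\BV(K)$. Let $\Theta'(W)$ be the derivative of $\Theta$ at $W$, an odd linear map. For local $F$ we get
\[
\hs F=\Theta'(V)F=\{S_0+V,F\}-i\hbar\Lap_V(F)\,.
\]
On multilocal arguments, \eqref{defs} agrees with the extension of $s-i\hbar\Lap_V$ given in \cite{Rej}. The definition makes sense whether or not the \qme{} holds.

The derivative of $R_V(X)$ with respect to $V$, in the direction of a local $Y$, is
\[
R_V^{(1)}[Y](X)=\ih\big(R_V(YX)-R_V(Y)\star R_V(X)\big)\,.
\]
For $X\in\BV(K)$, differentiation of (T4) gives
\begin{equation}\label{causal}
R_V^{(1)}[Y](X)=\begin{cases}0&\text{if }\supp Y\cap J^-(K)=\varnothing\,,\\[2pt]
-\ih[R_V(Y),R_V(X)]_\star&\text{if }\supp Y\cap J^+(K)=\varnothing\,.\end{cases}
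\end{equation}
If $Y$ is odd, then $YY=0$ in $\BV$, and therefore
\begin{equation}\label{odd}
R_V^{(1)}[Y](Y)=-\ih\,R_V(Y)^2\,.
\end{equation}

\subsection{Localizing the Master Ward Identity}

To obtain a current we need the Ward identity for $\delta_\eta$. It is close to the original form of the identity in \cite{BD}, and it can be derived from \eqref{mwi} by rescaling the antifields. Define
\begin{equation}\label{Thetaeta}
\Theta_\eta(W)=\Theta'(W)N_\eta W-N_\eta\Theta(W)\,,
\end{equation}
and define $\hs_\eta$ by \eqref{defs} with $\Theta_\eta$ in place of $\Theta$. By Theorem \ref{amwi}(a), the $k$-th Taylor coefficient of $\Theta_\eta$, evaluated on $F_1,\dots,F_k$, is supported in $\supp\eta\cap\bigcap_i\supp F_i$. It vanishes if this set is empty.

\begin{prop}\label{local}
For all $\eta\in\Ci(M)$, all even local $W$ and all $X\in\BV$,
\begin{gather}
\delta_\eta\Scal(W)=\ih\,\TT_W(\Theta_\eta(W))\,,\label{lmwi}\\
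\Theta_\eta'(W)\,\Theta_\eta(W)=0\,,\label{bianchi}\\
\delta_\eta R_V(X)=R_V(\hs_\eta X)+R_V^{(1)}[\Theta_\eta(V)](X)\,.\label{ward}
\end{gather}
Moreover $\Theta_1=\Theta$, and $\hs_\eta=\hs$ on $\BV(K)$ if $\eta=1$ near $K$.
\end{prop}

\begin{proof}
By (T2), $N_\eta\Scal(W)$ is the derivative of $\Scal$ at $W$ in the direction $N_\eta W$. Hence \eqref{mwi} gives
\begin{align*}
\delta N_\eta\Scal(W)&=\ih\,\TT_W\big(\ih(N_\eta W)\,\Theta(W)+\Theta'(W)N_\eta W\big)\,,\\
N_\eta\delta\,\Scal(W)&=\ih\,\TT_W\big(\ih(N_\eta W)\,\Theta(W)+N_\eta\Theta(W)\big)\,.
\end{align*}
The difference is \eqref{lmwi}. Injectivity of $\TT_W$ shows that $\Theta_1=\Theta$. If $\eta=1$ near $K$, then $\hs-\hs_\eta=\hs_{1-\eta}$ vanishes on $\BV(K)$ by the support property of $\Theta_{1-\eta}$.

Differentiating \eqref{lmwi} in the direction of a local $Y$ gives
\[
\delta_\eta\TT_W(Y)=\TT_W\big(\Theta_\eta'(W)Y+\ih\,\Theta_\eta(W)\,Y\big)\,.
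\]
Take $Y=\Theta_\eta(W)$. The left hand side vanishes because $\delta_\eta^2=0$, and the last term vanishes because $Y$ is odd. Injectivity of $\TT_W$ gives \eqref{bianchi}.

Finally, apply the $\star$-derivation $\delta_\eta$ to $R_V(e^{iF/\hbar})=\Scal(V)^{-1}\star\Scal(V+F)$. The result is
\[
-\ih\,R_V(\Theta_\eta(V))\star R_V(e^{iF/\hbar})+\ih\,R_V\big(e^{iF/\hbar}\,\Theta_\eta(V+F)\big)\,,
\]
which is the right hand side of \eqref{ward} for $X=e^{iF/\hbar}$.
\end{proof}

For $\eta=1$, equation \eqref{bianchi} is the known consistency condition for the anomaly \cite{H,Fro,BDFR2}. It determines the square of $\hs$. Put $G=\Theta(V+F)-\Theta(V)$. Since $G$ is odd, differentiation of \eqref{defs} gives $\hs(e^{iF/\hbar}G)=e^{iF/\hbar}\,\Theta'(V+F)G$. Using \eqref{bianchi} at $V+F$ and at $V$, we find
\begin{equation}\label{ssquare}
\hs^2e^{iF/\hbar}=-\ih\,e^{iF/\hbar}\big(\Theta'(V+F)-\Theta'(V)\big)\Theta(V)\,.
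\end{equation}
By Theorem \ref{amwi}(a), $\hs^2=0$ on $\BV(K)$ if $K$ does not meet $\supp\Theta(V)$.

\section{BRST charges}\label{charges}

\subsection{Different notions of a BRST charge}\label{notions}

In \cite{DF99,Boas,H,Rej,TT} the charge is the interacting field of the \emph{classical} Noether current, integrated over a compact Cauchy surface. The conservation of this field is a Ward identity of its own. In \cite{Rej} it is assumed that the corresponding anomaly can be removed, and in \cite{H,TT} it is removed with the help of a cohomological argument.

A second notion comes from the cutoff. A compactly supported interaction violates the master equation where it is switched on and off. Fr\"ob \cite{Fro} splits this violation into a past and a future part, and causal factorization turns the past part into a commutator. The boundary terms of Rejzner and Schiavina \cite{RS} also come from the failure of the master equation, and a similar splitting underlies the Noether theorem of \cite{BDFR1}. We use this idea in Proposition \ref{comm}. We apply it to $\Theta_\eta(V)$ instead of $\Theta(V)$, which places the charge inside the region where the \qme{} holds.

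For a converse statement it is best to prescribe no formula at all.

\begin{df}\label{generates}
An odd element $Q\in\fA$ \emph{generates $\hs$ on} a compact set $K$ if
\[
\ih[Q,R_V(X)]_\star\approx R_V(\hs X)\qquad\text{for all }X\in\BV(K)\,.
\]
It is \emph{nilpotent} if $Q^2\approx0$.
\end{df}

\subsection{The quantum BRST current}

By \eqref{Thetaeta} and Theorem \ref{amwi}(b), there is a unique local $n$-form $m$ with
\[
\Theta_\eta(V)=\int\eta\,m\qquad\text{for all }\eta\in\Ci(M)\,.
\]
It has ghost number one and is supported in $\supp V$, and $\int m=\Theta(V)$. We decompose it as in Lemma \ref{split},
\[
m=a-d\Jcal\,,\qquad\supp a=\supp\Theta(V)\,.
\]
We call $\Jcal$ the \emph{quantum BRST current} and $a$ the \emph{anomaly density}. The \qme{} holds on $\Ocal$ exactly when $a=0$ on $\Ocal$. On any open set, both forms depend only on the restriction of $V$ to that set, so they do not depend on how the interaction is cut off elsewhere.

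With the notation $\Acal(\eta)=\int\eta\,a$ and $\Jcal(\alpha)=\int\alpha\wedge\Jcal$ for a 1-form $\alpha$, we have
\begin{equation}\label{decomp}
\Theta_\eta(V)=\Acal(\eta)+\Jcal(d\eta)\,,\qquad\Theta(V)=\Acal(1)\,.
\end{equation}
If $V$ is a power series in $\hbar$, inserting \eqref{mwi} into \eqref{Thetaeta} gives
\[
m=\frac{\delta^r(S_0+V)}{\delta\ph^\alpha}\,\frac{\delta^lV}{\delta\af_\alpha}+O(\hbar)\,.
\]
The first term is the expression whose primitive defines the classical BRST current in \cite{H,Rej}. So wherever the \qme{} holds, $\Jcal$ is a deformation of that current.

\begin{prop}\label{conserved}
For every $\eta\in\Ci(M)$,
\begin{equation}\label{cons}
R_V(\Jcal(d\eta))\approx-R_V(\Acal(\eta))\,.
\end{equation}
In particular, the interacting current is conserved on-shell on every open set on which the \qme{} holds.
\end{prop}

\begin{proof}
By \eqref{lmwi}, $R_V(\Theta_\eta(V))=-i\hbar\,\Scal(V)^{-1}\star\delta_\eta\Scal(V)\approx0$. Now use \eqref{decomp}.
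\end{proof}

Thus the anomaly in the conservation law of the classical current does not have to be removed. The \qme{} makes it a total derivative, and it can be absorbed into the current.

\subsection{The interacting BRST charge}

We first choose the test form with which the current is smeared.

\begin{lemma}\label{geometry}
Let $\Ocal$ be open and causally convex, and let $K\subset\Ocal$ be compact. There are $\eta\in\Ci(M)$ and a 1-form $\alpha$, compactly supported in $\Ocal$, such that $\eta=1$ near $J^+(K)$ and
\begin{gather}
\supp\alpha\cap J^+(K)=\varnothing\,,\qquad\supp(d\eta-\alpha)\cap J^-(K)=\varnothing\,,\label{adm}\\
\supp\eta\cap J^-(K)\subset\Ocal\,.\label{adm2}
\end{gather}
If $J(K)=M$, we can moreover arrange that $\alpha=d\eta$ and $\supp d\eta\subset J^-(K)$.
\end{lemma}

\begin{proof}
Let $K'\subset\Ocal$ be a compact neighbourhood of $K$. The closed set $J^+(K)$ lies in the open set $I^+(K')$. Choose $\eta$ equal to one near $J^+(K)$ and supported in $I^+(K')$. The closed set $K_0=\supp\eta\cap J^-(K)$ lies in $J^+(K')\cap J^-(K)$, so it is a compact subset of $\Ocal$. Choose $\chi\in\Ci_0(\Ocal)$ equal to one near $K_0$, and put $\alpha=\chi\,d\eta$. Then \eqref{adm} and \eqref{adm2} hold.

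If $J(K)=M$, then $\supp d\eta\subset M\setminus J^+(K)\subset J^-(K)$. Hence $\supp d\eta\subset K_0$ and $\alpha=d\eta$.
\end{proof}

The following identity holds off-shell and requires no master equation.

\begin{prop}\label{comm}
Let $K$ be compact, let $\eta=1$ near $K$, and let $\alpha$ satisfy \eqref{adm}. Put $Q=R_V(\Jcal(\alpha))$. Then for all $X\in\BV(K)$,
\begin{equation}\label{offshell}
\delta_\eta R_V(X)+\ih[Q,R_V(X)]_\star=R_V(\hs X)+R_V^{(1)}[\Acal(\eta)](X)\,.
\end{equation}
If the \qme{} holds on $\Ocal$ and \eqref{adm2} is satisfied, then the last term vanishes and $Q$ generates $\hs$ on $K$.
\end{prop}

\begin{proof}
Insert $\Theta_\eta(V)=\Jcal(\alpha)+\Jcal(d\eta-\alpha)+\Acal(\eta)$ into \eqref{ward}. By \eqref{adm} and \eqref{causal}, the first summand contributes $-\ih[Q,R_V(X)]_\star$ and the second contributes nothing. Since $\hs_\eta X=\hs X$, this is \eqref{offshell}.

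Under the additional hypotheses, $\supp\Acal(\eta)$ does not meet $J^-(K)$, so the last term vanishes by \eqref{causal}. Finally, $\delta_\eta R_V(X)\approx0$.
\end{proof}

\subsection{The square of the charge}

By Theorem \ref{amwi}(b) there is a local $n$-form $\hs a$, supported in $\supp a$, such that $\hs\Acal(\eta)=\int\eta\,\hs a$ for all $\eta$. Its integral is $\Theta'(V)\Theta(V)$, which vanishes by \eqref{bianchi}. Lemma \ref{split} therefore gives a local $(n-1)$-form $a_1$ of ghost number two, supported in $\supp a$, with
\begin{equation}\label{descent}
\hs a+da_1=0\,,\qquad\text{that is,}\qquad\hs\Acal(\eta)=\int d\eta\wedge a_1\,.
\end{equation}

\begin{prop}\label{square}
Let $\eta\in\Ci(M)$ and $Q_\eta=R_V(\Jcal(d\eta))$.
\begin{enumerate}[(i)]
\item If the \qme{} holds on an open set containing $\supp\eta\cap J^-(\supp d\eta)$, then off-shell
\begin{equation}\label{MC}
\delta_\eta Q_\eta+\ih\,Q_\eta^2=0\,.
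\end{equation}
In particular, $Q_\eta$ is nilpotent.
\item For an arbitrary interaction $V$,
\begin{equation}\label{schwinger}
\ih\,Q_\eta^2\approx-R_V\Big(\int d\eta\wedge a_1\Big)+R_V^{(1)}[\Acal(\eta)]\big(\Acal(1-\eta)\big)\,.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(i) Apply \eqref{ward} to $X=\Jcal(d\eta)$, and use \eqref{decomp} and \eqref{odd}. This gives
\[
\delta_\eta Q_\eta+\ih\,Q_\eta^2=R_V(\sigma)+R_V^{(1)}[\Acal(\eta)]\big(\Jcal(d\eta)\big)\,,\qquad\sigma=\Theta_\eta'(V)\Jcal(d\eta)\,.
\]
The last term vanishes by \eqref{causal}. By \eqref{bianchi} we also have $\sigma=-\Theta_\eta'(V)\Acal(\eta)$. The two expressions for $\sigma$ show that it is supported in $\supp d\eta\cap\supp a$, which is empty. Since $\sigma$ has ghost number two, it is zero.

(ii) Put $Y=\Acal(1-\eta)$. Equation \eqref{cons} for the function $1-\eta$ gives $R_V(Y)\approx Q_\eta$. Apply \eqref{ward} for the constant function $1$ to $X=Y$. Since $\Theta(V)=\Acal(\eta)+Y$, equation \eqref{odd} yields
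\[
0\approx\delta R_V(Y)=R_V(\hs Y)+R_V^{(1)}[\Acal(\eta)](Y)-\ih\,R_V(Y)^2\,.
\]
By \eqref{descent}, $\hs Y=-\int d\eta\wedge a_1$.
\end{proof}

Suppose that $M$ has compact Cauchy surfaces $\Sigma_-$ and $\Sigma_+\subset I^+(\Sigma_-)$. We call $\eta$ a \emph{step} if $\eta=0$ on $J^-(\Sigma_-)$ and $\eta=1$ on $J^+(\Sigma_+)$. The compact set $B=J^+(\Sigma_-)\cap J^-(\Sigma_+)$ is its \emph{slab}. For a step, $\int d\eta\wedge\beta=\int_{\Sigma_\pm}\beta$ for every closed $(n-1)$-form $\beta$, so $Q_\eta$ is a charge in the usual sense. If the \qme{} holds near $B$, then $\Acal(1-\eta)$ is the past part of $\Theta(V)$. The relation $R_V(\Acal(1-\eta))\approx Q_\eta$ then identifies $Q_\eta$ with the second kind of charge described in subsection \ref{notions}.

\begin{rem}
For a step, \eqref{causal} allows us to replace $a$ by $\chi a$ in the last term of \eqref{schwinger}, where $\chi$ is any test function equal to one near $B$. This has two consequences.

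First, let $V$ be a power series in $\hbar$ and let $a=O(\hbar^k)$ near $B$. Retarded products contain no negative powers of $\hbar$ \cite{DF01}, so the last term is $O(\hbar^{2k})$. Up to that order, the descendant alone gives the square of the charge.

Second, suppose that near $B$ the anomaly density vanishes for $\af=0$. By (T2) the last term then vanishes for $\af=0$. At zero antifields, $\ih Q_\eta^2\approx-R_V(\int d\eta\wedge a_1)$ holds in this case to all orders.
\end{rem}

When $J(K)\neq M$, the form $\alpha$ of Lemma \ref{geometry} need not be closed, and Proposition \ref{square} does not apply. But now there is room spacelike to $K$. We use one ghost mode there to cancel the square of the charge, by the familiar Koszul construction of a matrix factorization.

\begin{prop}\label{correction}
Let Assumption \ref{ghosts} hold, and let the \qme{} hold on an open causally convex set $\Ocal$. Let $K\subset\Ocal$ be compact with $J(K)\neq M$. Then there is an odd $\tilde Q\in\fA$ of ghost number one which generates $\hs$ on $K$ and satisfies $\tilde Q^2=0$.
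\end{prop}

\begin{proof}
Choose a compact set $D\subset M\setminus J(K)$ with non-empty interior. The set $\Ocal'=\Ocal\setminus J(D)$ is open and causally convex, and it contains $K$. Lemma \ref{geometry} and Proposition \ref{comm}, applied to $\Ocal'$, give a generator $Q=R_V(\Jcal(\alpha))$ on $K$ with $\supp\alpha\subset\Ocal'$. Since $\hs^2=0$ on $\BV(K)$,
\begin{equation}\label{central}
[Q^2,R_V(X)]_\star=[Q,[Q,R_V(X)]_\star]_\star\approx-\hbar^2R_V(\hs^2X)=0\,,\qquad X\in\BV(K)\,.
\end{equation}

Let $L=J^+(K\cup\supp\alpha)\cap J^-(K\cup\supp\alpha)$. This is a compact subset of $\Ocal'$, and $J^+(L)\cap J^-(L)=L$. Hence the open sets $\Ocal'$, $M\setminus J^-(L)$ and $M\setminus J^+(L)$ cover $M$. With a partition of unity, write $V=V_0+V_++V_-$, where the three local functionals are supported in these three sets, in this order. For $F$ supported in $L$, two applications of (T4) give
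\begin{align*}
\Scal(V)^{-1}\star\Scal(V+F)&=\Scal(V_0+V_-)^{-1}\star\Scal(V_0+V_-+F)\\
&=U^{-1}\star\Scal(V_0)^{-1}\star\Scal(V_0+F)\star U\,,
\end{align*}
where $U=\Scal(V_0)^{-1}\star\Scal(V_0+V_-)$. So $R_V(X)=U^{-1}\star R_{V_0}(X)\star U$ for $X\in\BV(L)$. By (T3), $R_{V_0}(X)$ is supported in $\Ocal'$, which is spacelike to $D$.

Choose $h,h'$ as in Assumption \ref{ghosts}, supported in $D$ and normalized so that $[C(h),\bar C(h')]_\star=\hbar$. Put
\[
c=U^{-1}\star C(h)\star U\,,\qquad\bar c=\hbar^{-1}\,U^{-1}\star\bar C(h')\star U\,.
\]
Then $[c,\bar c]_\star=1$. We also have $c^2=\bar c^2=0$, since these squares are constants of non-zero ghost number. Both $c$ and $\bar c$ graded commute with $R_V(\BV(L))$, and in particular with $Q$. Define
\[
\tilde Q=Q+c-Q^2\star\bar c\,.
\]
All terms in $\tilde Q^2$ vanish except $Q^2-Q^2\star[c,\bar c]_\star$, which is zero as well. By \eqref{central}, $[\tilde Q,R_V(X)]_\star\approx[Q,R_V(X)]_\star$ for $X\in\BV(K)$.
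\end{proof}

\subsection{The charge and the master equation}

We turn to the converse. An on-shell statement might seem too weak to imply the off-shell \qme. The reason it suffices is that time-ordered products with external sources probe configurations off the solution space. We use the integrated form of (T5), which is the unitary Schwinger-Dyson equation of Buchholz and Fredenhagen \cite{BuF}.

\begin{prop}\label{necessity}
Let $\Ocal$ be open. Suppose that for all compact $K\subset\Ocal$ and all $X\in\BV(K)$,
\begin{equation}\label{ideal}
R_V(X)\approx0\quad\Longrightarrow\quad R_V(\hs X)\approx0\,.
\end{equation}
Then $\delta\Theta(V)/\delta\ph=0$ on $\Ocal$. If in addition $R_V(\hs^2\ph(h))\approx0$ for all test sections $h$ supported in $\Ocal$, then the \qme{} holds on $\Ocal$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\psi$ be a field configuration with compact support $K\subset\Ocal$, and let $t$ be a formal parameter. Put $\tau_t=e^{t\partial_\psi}$. For an even local $W$, the local functional $W_t=\tau_tW+(\tau_tS_0-S_0)$ satisfies $\partial_tW_t=\partial_\psi(S_0+W_t)$. By (T5), $\partial_t\Scal(W_t)\approx0$, so $\Scal(W_t)\approx\Scal(W)$. Taking $W=V$, and also differentiating at $V$ in the direction of a local $G$, we obtain
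\begin{equation}\label{SD}
\Scal(V_t)\approx\Scal(V)\,,\qquad\TT_{V_t}(\tau_tG)\approx\TT_V(G)\,.
\end{equation}

The functional $V_t-V$ is of order $t$ and is supported in $K$. So the coefficients of the series $X=e^{i(V_t-V)/\hbar}-1$ in $t$ lie in $\BV(K)$, and $R_V(X)\approx0$ by \eqref{SD}. Now \eqref{ideal} and \eqref{defs} give
\[
\TT_{V_t}\big(\Theta(V_t)-\Theta(V)\big)\approx0\,.
\]
By \eqref{mwi}, $\TT_{V_t}(\Theta(V_t))\approx0$. By \eqref{SD}, $\TT_{V_t}(\Theta(V))\approx\TT_V(\tau_{-t}\Theta(V))$. Expanding in $t$, we conclude that
\begin{equation}\label{allk}
R_V\big(\partial_\psi^k\Theta(V)\big)\approx0\qquad\text{for all }k\geq1\,.
\end{equation}

\emph{Step 2.} Suppose that $\delta\Theta(V)/\delta\ph$ does not vanish on $\Ocal$. Let $(p,q)$ be lexicographically minimal such that the coefficient $G$ of $\lambda^p\hbar^q$ in $\Theta(V)$ has $\delta G/\delta\ph\not\equiv0$ on $\Ocal$. All lower coefficients are annihilated by $\partial_\psi$. Since $R_V=\TT+O(\lambda)$, axiom (T1) shows that the coefficient of $\lambda^p\hbar^q$ in \eqref{allk} is $\partial_\psi^kG$.

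Evaluate it at the solution $\ph=0$. As $G$ is a polynomial, we get $G(\psi,\af)=G(0,\af)$ for all $\af$ and all $\psi$ compactly supported in $\Ocal$. Hence $\delta G/\delta\ph(x)$ vanishes at every such $\psi$, for $x\in\Ocal$. This derivative depends only on the jets at $x$, and every jet of $\ph$ is attained by some $\psi$. So $\delta G/\delta\ph=0$ on $\Ocal$, a contradiction. This proves the first claim.

\emph{Step 3.} Put $Y=\Theta(V)|_{\ph=0}$. By the first claim and Euler's identity in $\ph$, the functional $\Theta(V)-Y$ is supported outside $\Ocal$. It remains to show that $\delta Y/\delta\af=0$ on $\Ocal$.

Let $E$ be an even local functional of the antifields alone. By (T2), $\Scal(W+E)=e^{iE/\hbar}\Scal(W)$. Axiom (T5) with $\psi=\delta^lE/\delta\af$ gives $\Scal(W)\cdot\delta E=\TT_W(\{S_0+W,E\})$. Inserting both relations into \eqref{mwi}, we find
\[
\Theta(W+E)=\Theta(W)+\{S_0+W,E\}\,.
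\]
Taking for $E$ the product of $Y$ with an odd parameter, we get $\Theta'(W)Y=\{S_0+W,Y\}$.

For $F$ supported in $\Ocal$, Theorem \ref{amwi}(a) lets us replace $\Theta(V)$ by $Y$ in \eqref{ssquare}. Therefore $\hs^2F=-\{F,Y\}$ for even local $F$. For $F=\ph(h)$ this equals $-\int h_\alpha\,\delta^lY/\delta\af_\alpha$ up to a sign. It depends only on antifields, so $R_V$ leaves it unchanged, and it vanishes on-shell only if it is zero. The additional hypothesis thus gives $\delta Y/\delta\af=0$ on $\Ocal$.
\end{proof}

We can now collect the results.

\begin{thm}\label{main}
Let $M$ be globally hyperbolic, let $\Ocal\subset M$ be open and causally convex, and let $V$ be any interaction. Under Assumption \ref{ghosts}, the following are equivalent.
\begin{enumerate}[(a)]
\item The \qme{} holds on $\Ocal$.
\item For every compact $K\subset\Ocal$ there is an odd $Q\in\fA$ such that
\[
Q\star Q\approx0\qquad\text{and}\qquad\ih[Q,R_V(X)]_\star\approx R_V(\hs X)\quad\text{for all }X\in\BV(K)\,.
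\]
\end{enumerate}
The implication (b)$\Rightarrow$(a) and the following statements do not need Assumption \ref{ghosts}. Suppose that (a) holds.
\begin{enumerate}[(1)]
\item The quantum BRST current $\Jcal$ is conserved on $\Ocal$. For every compact $K\subset\Ocal$ there is a 1-form $\alpha$, compactly supported in $\Ocal$, such that $R_V(\Jcal(\alpha))$ generates $\hs$ on $K$.
\item Let $\eta$ be a step whose slab $B$ lies in $\Ocal$. Then $Q_\eta=R_V(\Jcal(d\eta))$ is nilpotent and generates $\hs$ on every compact subset of $\Ocal$. On-shell it does not depend on the choice of such a step.
\item In the situation of (2), any odd element which generates $\hs$ on $B$ agrees with $Q_\eta$ on-shell, up to a functional of the antifields alone.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (b). If $R_V(X)\approx0$, then $[Q,R_V(X)]_\star\approx0$, so \eqref{ideal} holds. Moreover $R_V(\hs^2X)\approx-\hbar^{-2}[Q^2,R_V(X)]_\star\approx0$. Proposition \ref{necessity} gives (a).

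Assume (a). Statement (1) follows from Proposition \ref{conserved}, Lemma \ref{geometry} and Proposition \ref{comm}. To prove (b), let $K\subset\Ocal$ be compact. If $J(K)\neq M$, apply Proposition \ref{correction}. If $J(K)=M$, take $\eta$ and $\alpha=d\eta$ from Lemma \ref{geometry}. Then $Q_\eta$ generates $\hs$ on $K$ by Proposition \ref{comm}. It is nilpotent by Proposition \ref{square}(i), because $\supp\eta\cap J^-(\supp d\eta)\subset\supp\eta\cap J^-(K)\subset\Ocal$.

For (2), we have $\supp\eta\cap J^-(\supp d\eta)\subset B$, so $Q_\eta$ is nilpotent by Proposition \ref{square}(i). The difference of two steps with slabs in $\Ocal$ is supported in $\Ocal$, by causal convexity. Their charges therefore agree on-shell by \eqref{cons}.

Now let $K\subset\Ocal$ be compact. Since $J(K\cup B)=M$, Lemma \ref{geometry} and Proposition \ref{comm} give a function $\eta'$ such that $Q_{\eta'}$ generates $\hs$ on $K\cup B$. This function equals one on $J^+(B)$, which contains both $\supp\eta$ and $J^+(\Sigma_+)$. Hence
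\[
\supp(\eta'-\eta)\subset\supp\eta'\cap J^-(\Sigma_+)\subset\Ocal\,,
\]
where the last inclusion is \eqref{adm2}. By \eqref{cons}, $Q_\eta\approx Q_{\eta'}$. This proves (2).

For (3), let $Q'$ generate $\hs$ on $B$, and put $A=(Q'-Q_\eta)-(Q'-Q_\eta)|_{\ph=0}$. The subtracted term is central, so $[A,R_V(\ph(h))]_\star\approx0$ for all $h$ supported in $B$. Suppose that $A\not\approx0$, and let $A_p$ be its first coefficient in $\lambda$ which does not vanish on-shell. Since $R_V(\ph(h))=\ph(h)+O(\lambda)$, we get $\partial_{\Delta h}A_p\approx0$. Every solution $\psi$ has the form $\Delta h$ with $h=P(\eta\psi)$, which is supported in $B$. So $A_p$ is constant on the space of solutions. It vanishes at $\ph=0$, and hence $A_p\approx0$, a contradiction.
\end{proof}

\begin{rem}
If nilpotency is dropped from (b), the equivalent condition becomes $\delta\Theta(V)/\delta\ph=0$ on $\Ocal$. Necessity is the first claim of Proposition \ref{necessity}. For sufficiency, note that $a$ then depends only on antifields on $\Ocal$. With $\chi$ as in the proof of Lemma \ref{geometry}, split $\Acal(\eta)=\Acal(\chi\eta)+\Acal((1-\chi)\eta)$. The first part drops out of \eqref{offshell} by (T2), and the second by \eqref{causal}.
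\end{rem}

We finish by showing that the theorem of \cite{Rej} does not remain true for the classical current when only the \qme{} is assumed.

\begin{exa}[Quantum electrodynamics]\label{example}
Let $V$ be an interaction whose classical limit is QED with a Dirac field $\Psi$, and suppose that the \qme{} holds near the slab of a step $\eta$. The only term of the classical BRST current $\Jcal_{\rm cl}$ which contains both $\Psi$ and $\bar\Psi$ is a non-zero multiple of $\lambda^2Cj$, where $j$ is the electric current.

Let $\Gamma_w$ be the operator which contracts $\Psi$ with $\bar\Psi$ through a smooth kernel $w$. Let $Z=e^{\hbar\Gamma_w}$ act on each local factor of a multilocal element. Then $\TT\circ Z$ is another time ordering satisfying (T1)--(T5), with $\Theta$ replaced by $Z^{-1}\circ\Theta\circ Z$. In the new scheme, $Z^{-1}V$ satisfies the \qme{} and has the same classical limit as $V$. Its interacting fields are $R_V\circ Z$ and its BV operator is $Z^{-1}\hs Z$. So the two schemes have the same generators in the sense of Definition \ref{generates}.

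However, $Z\Jcal_{\rm cl}=\Jcal_{\rm cl}+\hbar\lambda^2C\beta$, where the smooth $(n-1)$-form $\beta$ can be prescribed freely by the choice of $w$. The charges of the classical current in the two schemes thus differ by $\hbar\lambda^2R_V(\int C\,d\eta\wedge\beta)$. At lowest order this is a smeared free ghost field, and for suitable $\beta$ it is not constant on the space of solutions. By Theorem \ref{main}(3), at least one of the two classical charges fails to generate $\hs$. In particular, if the first scheme is one to which the theorem of \cite{Rej} applies, the classical charge fails in the second.
\end{exa}

For compact Cauchy surfaces, Theorem \ref{main} provides a nilpotent generator which is the charge of a conserved current, the kind of object on which the construction of states in \cite{DF99} rests. The charge of Proposition \ref{correction} is different. It satisfies $[\tilde Q,\bar c]_\star=1$, so its cohomology vanishes in every representation of $\fA$. We do not know whether, for non-compact Cauchy surfaces, there is always a nilpotent generator which deforms a truncated free charge. Such a generator would be a natural starting point for constructing physical states without compactifying space.

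\end{document}
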